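# The maximum principle for $(-\Delta)^s$ fails on ellipsoids for every $s>1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every real $s>1$ and every $N\ge2$ the Dirichlet problem for $(-\Delta)^s$ fails to preserve positivity on some ellipsoid in $\mathbb R^N$. This confirms a conjecture of Abatangelo, Jarohs and Saldaña, who proved it for $s<\sqrt3+3/2$. We also find the order of the critical eccentricity. Positivity holds if the ratio of the longest to the shortest axis is at most $1+c_N/s$, and for $s\ge N+1$ it fails if the ratio is at least $1+C_N/s$. In the plane, the ellipse with axis ratio $3$ is a counterexample for all $s\ge2$ at once.

## 1. Introduction

For a bounded open set $\Omega\subset\mathbb R^N$ and $s>0$, let
$$\mathcal H^s_0(\Omega)=\{u\in H^s(\mathbb R^N):u=0\text{ outside }\Omega\},\qquad \mathcal E_s(u,v)=\int|\xi|^{2s}\,\hat u\,\overline{\hat v}\,d\xi ,$$
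where the Fourier transform is unitary. For $f\in L^2(\Omega)$, the weak solution of $(-\Delta)^su=f$ is the unique $u\in\mathcal H_0^s(\Omega)$ with $\mathcal E_s(u,v)=\int fv$ for all $v\in\mathcal H^s_0(\Omega)$. We say that $\Omega$ has the *positivity preserving property* $(P_s)$ if $f\ge0$ implies $u\ge0$. For $s\le1$ this always holds.

### Previous results

Abatangelo, Jarohs and Saldaña [1, Theorem 1.1] proved that, for $s\in(k,k+1)$ with $k$ odd, $(P_s)$ fails on the union of an open set and a ball at positive distance from it. In [2] they extended this to dumbbells. The construction does not work for even $k$; see [4].

The best result for real $s$ is [3]: **$(P_s)$ fails on sufficiently flat spheroids when $1<s<\sqrt3+3/2\approx3.23$.** A computer-assisted analysis in the plane reaches $s\approx3.8$. The authors conjecture there that ellipses give counterexamples for every $s>3$.

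For integer orders, counterexamples on ellipses are due to Garabedian [8] and Shapiro–Tegmark [15] for $s=2$, and to Sweers [16] for $s=3$; see [3] for $s=4$. Counterexamples on other domains follow from [13] for even $s$, and from [14] for integer $s\ge3$ when $N\ge2s+3$. I know of no earlier counterexample, on any domain, for $s\in(4,5)\cup(6,7)\cup\cdots$.

In the positive direction, balls have $(P_s)$ for all $s$ by Boggio's formula [1, 6]. Small smooth perturbations of the ball have $(P_s)$ for integer $s$ when $N=2$ [10], and for $s=2$ when $N\ge3$ [9]. I know of no perturbation result for noninteger $s>1$, and of none that tracks the dependence on $s$.

### New results

Let
$$E=\Big\{y\in\mathbb R^N:\sum_i y_i^2/\ell_i^2<1\Big\},\qquad \ell_1\ge\dots\ge\ell_N>0,\qquad N\ge2.$$

**Theorem 1 (every order).** Let $s>1$, and let $k$ be an integer with $1\le k\le N-1$ and $k<s+1$. (The choice $k=1$ is always allowed.) There is $\Lambda=\Lambda(N,s)$ such that $(P_s)$ fails on $E$ whenever $\ell_{N-k}/\ell_N\ge\Lambda$.

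In particular, if $s>\max\{1,N-2\}$, then $(P_s)$ fails on every ellipsoid with $\ell_1/\ell_N\ge\Lambda$.

**Theorem 2 (explicit ellipses).** If $N=2$, $s\ge2$ and $\ell_1/\ell_2\ge\frac{s+1}{s-1}$, then $(P_s)$ fails on $E$.

**Theorem 3 (the critical eccentricity has order $1/s$).** There are constants $c_N,C_N>0$, depending only on $N$, with the following properties.

(a) If $s>1$ and $\ell_1/\ell_N\le1+c_N/s$, then $E$ has $(P_s)$. More precisely, normalize $\ell_N=1$, put $D=\operatorname{diag}(\ell_i)$, and let $\mathcal G_s$ be the Green function of the unit ball $B$. For $0\le f\in L^2(E)$, the solution satisfies
$$\tfrac12\int_B\mathcal G_s(x,y)f(Dy)\,dy\le u(Dx)\le\tfrac32\int_B\mathcal G_s(x,y)f(Dy)\,dy\qquad\text{for a.e. }x\in B.$$

(b) If $s\ge N+1$ and $\ell_1/\ell_N\ge1+C_N/s$, then $(P_s)$ fails on $E$.

Thus balls are the only ellipsoids that have $(P_s)$ for arbitrarily large $s$. In each case of failure there is a polynomial $f>0$ on $\overline E$ whose solution changes sign, and that solution is a polynomial multiple of $(1-\sum y_i^2/\ell_i^2)_+^s$.

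We also obtain a complete answer to the question addressed by [1, Theorem 1.1].

**Corollary 4.** Let $N\ge1$ and $s>0$. Every smooth bounded open subset of $\mathbb R^N$ has $(P_s)$ if and only if either $s\le1$, or $N=1$ and $s\in[2k,2k+1]$ for some integer $k\ge1$.

The constants are not optimal; for $s=2$, ratios smaller than $3$ are known [8, 11]. When $N\ge4$ and $s\le N-2$, Theorem 1 gives counterexamples but does not cover all eccentric ellipsoids.

### Method

The constructions in [3, 15, 16] search directly for a sign-changing solution of low polynomial degree. We pass instead to a dual problem. We show that $(P_s)$ is *equivalent* to the positivity of an explicit extension operator on polynomials. One cubic boundary datum then works for every $s$.

The polynomial structure of $(-\Delta)^s$ on balls and ellipsoids appears in [7, 3]. On the ball, our extension operator gives the $s$-harmonic functions $(1-|x|^2)^{s-1}_+\times(\text{harmonic})$ of [1]. Formula (3) below is a form of Hadamard's variational formula, which was used to prove biharmonic positivity in [11]. The factorization in Section 6 adapts the Wiener algebra method for orthogonal polynomials on the circle [5].

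## 2. An exact criterion

In Sections 2–6 we assume $N\ge2$ and $s>1$. Put
$$S=\partial B,\qquad\rho=1-|x|^2,\qquad\mu=s+\tfrac N2,\qquad a_i=\ell_i^{-2},\qquad Q(\xi)=\sum_i a_i\xi_i^2.$$
The substitution $y_i=\ell_ix_i$ turns the problem on $E$ into the problem on $B$ for the form
$$\mathcal E(u,v)=\int Q^s\,\hat u\,\overline{\hat v}\,d\xi .$$
Let $G:L^2(B)\to\mathcal H^s_0(B)$ be its solution operator. For polynomials $g,h$, set
$$\langle g,h\rangle=2^{2s-1}\int_S gh\,Q^s\,d\theta .$$

Let $\mathcal P_n$ be the space of homogeneous polynomials of degree $n$. Let $\mathcal K_n$ be the orthogonal complement of $|x|^2\mathcal P_{n-2}$ in $\mathcal P_n$. By parity, $\mathcal K_n$ is orthogonal to every polynomial of degree less than $n$. Each polynomial $\phi$ agrees on $S$ with a unique $\tilde\phi\in\bigoplus_n\mathcal K_n$. Define
$$Tp=\sum_{j\ge0}\frac{(-\rho)^j\Delta^jp}{4^j\,j!\,(s)_j},\qquad H\phi=T\tilde\phi, \tag{1}$$
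where $(s)_j=s(s+1)\cdots(s+j-1)$. Then $H\phi$ is a polynomial equal to $\phi$ on $S$. If $E$ is a ball, it is the harmonic extension of $\phi|_S$.

**Proposition 5.** For every polynomial $f$ there are polynomials $p_f,g_f$, equal on $S$, such that $Gf=\rho_+^s\,p_f/\Gamma(s+1)$ and
$$\langle g_f,\phi\rangle=\frac1{\Gamma(s)}\int_B f\,\rho^{s-1}H\phi\,dx\qquad\text{for all polynomials }\phi. \tag{2}$$
Moreover, for polynomials $f,f^*$, writing $f_r(x)=f(rx)$,
$$\int_B f^*\,Gf\,dx=2\int_0^1r^{2\mu-1}\langle g_{f_r},g_{f^*_r}\rangle\,dr. \tag{3}$$

*Proof.* **Step 1: algebraic identities.** For $t>0$ let $\Phi_t=\rho_+^t/\Gamma(t+1)$. Define a linear map on polynomials by
$$R_th=(-\tfrac12)^n\,h(\partial)\Phi_{t+n}\qquad(h\in\mathcal P_n).$$
Hobson's formula [12] states that
$$h(\partial)\big[\psi(|x|^2)\big]=\sum_j\frac{2^{n-2j}}{j!}\,\psi^{(n-j)}(|x|^2)\,\Delta^jh .$$
It gives
$$R_th=\sum_j\frac{(-1)^j}{4^jj!}\,\Phi_{t+j}\,\Delta^jh,\qquad\text{and in particular}\qquad R_{s-1}h=\Phi_{s-1}\,Th. \tag{4}$$
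For $t>1$, direct differentiation gives
$$\tfrac14\Delta\Phi_{t+1}=\Phi_{t-1}-(t+\tfrac N2)\Phi_t,\qquad x\cdot\nabla\Phi_t=2t\Phi_t-2\Phi_{t-1}.$$
Take $t=s+n$, apply $(-\frac12)^nh(\partial)$, and use $(x\cdot\nabla)h(\partial)=h(\partial)(x\cdot\nabla-n)$. For $h\in\mathcal P_n$ this yields
$$\begin{aligned}R_{s-1}h-R_{s-1}(|x|^2h)&=(\mu+n)R_sh,\\ R_{s-1}h+R_{s-1}(|x|^2h)&=(\mu-N-x\cdot\nabla)R_sh.\end{aligned} \tag{5}$$

**Step 2: an orthonormal basis.** The classical formula $\widehat{\Phi_t}(\xi)=2^t|\xi|^{-t-N/2}J_{t+N/2}(|\xi|)$ gives
$$\widehat{R_sh}(r\theta)=2^s(-i)^n\,h(\theta)\,r^{-\mu}J_{\mu+n}(r)\qquad(h\in\mathcal P_n).$$
For $\nu,\nu'>0$, the absolutely convergent integral $\int_0^\infty J_\nu J_{\nu'}\,dr/r$ equals $1/(2\nu)$ if $\nu=\nu'$. It vanishes if $\nu-\nu'$ is a nonzero even integer [17, §13.41]. Hence $R_sh\in\mathcal H^s_0(B)$ and
$$\mathcal E(R_sg,R_sh)=\delta_{mn}\frac{\langle g,h\rangle}{\mu+n}\qquad(g\in\mathcal P_m,\ h\in\mathcal P_n). \tag{6}$$
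When $m-n$ is odd, it is the integral over $S$ that vanishes.

By (4) and (6), $R_s$ maps the polynomials of degree at most $n$ injectively into $\{\rho_+^sp:\deg p\le n\}$. By dimension, it is onto.

The functions $\rho_+^sp$ are dense in $\mathcal H^s_0(B)$. Indeed, $C_c^\infty(B)$ is dense. Given $v\in C_c^\infty(B)$, approximate $v/\rho^s$, extended by zero, by polynomials in $C^m(2\overline B)$ with $m\ge s$, and multiply by $\rho_+^s\in H^s$.

Choose an orthonormal basis of each $\mathcal K_n$. For a basis element $h\in\mathcal K_n$ and $j\ge0$, put $h_j=|x|^{2j}h$ and $\nu_j=\mu+n+2j$. We have shown that the functions $\sqrt{\nu_j}\,R_sh_j$, over all $h$ and $j$, form an orthonormal basis of $(\mathcal H^s_0(B),\mathcal E)$.

**Step 3: the formulas.** Suppressing the dependence on $h$, put
$$b_j=\int fR_sh_j,\qquad t_j=\int fR_{s-1}h_j .$$
Integration by parts shows that both vanish when $n+2j>\deg f$. Therefore $Gf=R_sg_f$, where $g_f=\sum_{h,j}\nu_jb_jh_j$ is a finite sum. By (4), $Gf$ has the stated form.

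By (5), $\nu_jb_j=t_j-t_{j+1}$. Thus
$$\langle g_f,h\rangle=\sum_j\nu_jb_j=t_0=\int f\,\Phi_{s-1}\,Hh,$$
which proves (2).

Now replace $f$ by $f_r$, so that $b_j$ and $t_j$ depend on $r$. Since $r\partial_rf_r=x\cdot\nabla f_r$, integration by parts and (5) give $rb_j'+\mu b_j=t_j+t_{j+1}$. Hence
$$\frac d{dr}\Big(r^{2\mu}\sum_{h,j}\nu_jb_j^2\Big)=2r^{2\mu-1}\sum_{h,j}(t_j^2-t_{j+1}^2)=2r^{2\mu-1}\langle g_{f_r},g_{f_r}\rangle .$$
At $r=1$ we have $\sum\nu_jb_j^2=\int f\,Gf$. Integrating over $(0,1)$ and polarizing proves (3). ∎

**Proposition 6.** The ellipsoid $E$ has $(P_s)$ if and only if $H\phi\ge0$ in $B$ for every polynomial $\phi$ with $\phi\ge0$ on $S$. If $(P_s)$ fails, then $Gf$ changes sign for some polynomial $f>0$ on $\overline B$.

*Proof.* Assume $(P_s)$. For every polynomial $f\ge0$ on $\overline B$ we have $p_f\ge0$ in $B$, so $g_f\ge0$ on $S$. If $\phi\ge0$ on $S$, then (2) gives $\int f\rho^{s-1}H\phi\ge0$ for all such $f$. By Weierstrass approximation, $H\phi\ge0$.

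Conversely, assume that $H$ preserves positivity. By (2), $g_f\ge0$ on $S$ whenever $f\ge0$ on $\overline B$. By (3), $\int f^*Gf\ge0$ for all polynomials $f,f^*\ge0$ on $\overline B$. Polynomials that are strictly positive on $\overline B$ are dense in the positive cone of $L^2(B)$, so $(P_s)$ holds.

If $(P_s)$ fails, the same density gives a polynomial $f>0$ on $\overline B$ for which $Gf$ is negative somewhere. It is also positive somewhere, because $\int f\,Gf>0$. ∎

## 3. A cubic test and the proof of Theorem 1

Let $\mathbb E$ denote the mean for the probability measure on $S$ proportional to $Q^s\,d\theta$. Define
$$X=\frac{a_1\theta_1^2}{Q(\theta)},\qquad M_j=\mathbb EX^j,\qquad F(x)=(3s-1)x^2-2sx^3 .$$

**Proposition 7.** Property $(P_s)$ fails on $E$ if
$$(s-1)M_2>F(M_1). \tag{7}$$

*Proof.* Put
$$\alpha=\mathbb E\theta_1^2,\qquad\beta=\frac{\mathbb E\theta_1^4}{\alpha},\qquad z=2\mu\alpha-1,\qquad z_*=2(\mu+1)\beta-3.$$
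Since $Q$ is even in each variable,
$$x_1^2-\alpha|x|^2\in\mathcal K_2,\qquad x_1^3-\beta x_1|x|^2\in\mathcal K_3 .$$
By (1), $H$ fixes affine functions, and
$$H(x_1^2)=x_1^2+\frac z{2s}\rho,\qquad H(x_1^3)=x_1^3+\frac{z_*}{2s}x_1\rho .$$
Take
$$\phi=(1-x_1)(x_1-c)^2,\qquad c=1-z/s .$$
Then $\phi\ge0$ on $S$, and $H\phi=\phi+\frac{\rho}{2s}\big((1+2c)z-z_*x_1\big)$. Therefore
$$\lim_{t\uparrow1}\frac{H\phi(te_1)}{1-t}=(1-c)^2+\frac{(1+2c)z-z_*}s=-\frac1s\Big(z_*-3z+\frac{z^2}s\Big). \tag{8}$$

If $v$ is homogeneous of degree $d>1$ and smooth away from $0$, the divergence theorem gives $\int_S\partial_1v=(d+N-1)\int_S\theta_1v$. Applying this to $x_1Q^s$, $x_1^3Q^s$ and $a_1x_1^3Q^{s-1}$ gives, respectively,
$$z=2sM_1,\qquad\alpha z_*=2s\,\mathbb E(\theta_1^2X),\qquad2\mu\,\mathbb E(\theta_1^2X)=3M_1+2(s-1)M_2. \tag{9}$$
Thus $(1+z)z_*=3z+4s(s-1)M_2$, and so
$$(1+z)\Big(z_*-3z+\frac{z^2}s\Big)=4s\big[(s-1)M_2-F(M_1)\big].$$
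Under (7), the limit (8) is negative, and Proposition 6 applies. ∎

**Proof of Theorem 1.** Suppose that the theorem is false. Then there is a sequence of ellipsoids with $(P_s)$, $a_N=1$ and $a_1,\dots,a_{N-k}\to0$. Along a subsequence, $Q$ converges to a diagonal form $Q_0$. This form does not involve the first variable, and its rank $n$ satisfies $1\le n\le k<s+1$.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$. By homogeneity,
$$\frac{M_2}{M_1^2}=\frac{\int Q^s\,d\gamma\ \int x_1^4Q^{s-2}\,d\gamma}{\big(\int x_1^2Q^{s-1}\,d\gamma\big)^2}.$$
Put $W_p=\int Q_0^p\,d\gamma\in(0,\infty]$. We use Fatou's lemma for the integral containing $Q^{s-2}$, and dominated convergence for the other two. This gives
$$\liminf\frac{M_2}{M_1^2}\ge3\,\frac{W_sW_{s-2}}{W_{s-1}^2}.$$

If $s-2+n/2\le0$, the right side is infinite. Otherwise, polar coordinates in $\mathbb R^n$ give
$$W_p=c(n)\,2^p\,\Gamma(p+\tfrac n2)\int_{S^{n-1}}Q_0^p\qquad(p\ge s-2).$$
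By Cauchy–Schwarz on $S^{n-1}$,
$$3\,\frac{W_sW_{s-2}}{W_{s-1}^2}\ge3+\frac3{s-2+n/2}>3+\frac2{s-1}=\frac{3s-1}{s-1},$$
where the strict inequality is equivalent to $n<s+1$.

In both cases, eventually $(s-1)M_2>(3s-1)M_1^2>F(M_1)$. This contradicts Proposition 7. ∎

### The law of $X$

The quantitative results use the following description. Substitute $\omega_i=\sqrt{a_i}\,\theta_i/\sqrt{Q(\theta)}$, and let $Q^*(\omega)=\sum\ell_i^2\omega_i^2$. Then $Q^*(\omega)=1/Q(\theta)$, and $d\omega$ is a constant multiple of $Q^{-N/2}d\theta$. Thus $X=\omega_1^2$, and $\omega\in S$ has density proportional to $(Q^*)^{-\mu}$.

Write $\omega=(\pm\sqrt X,\sqrt{1-X}\,\zeta)$ with $\zeta\in S^{N-2}$. Conditionally on $\zeta$, the variable $X\in(0,1)$ has density proportional to
$$X^{-1/2}(1-X)^{(N-3)/2}(1+X/\eta)^{-\mu},\qquad \eta=\frac{Q^*(0,\zeta)}{\ell_1^2-Q^*(0,\zeta)}\in(0,\infty]. \tag{10}$$
Let $m_j(\eta)$ be the moments of (10). For $\eta'>\eta$, the ratio of the density for $\eta'$ to the density for $\eta$ increases strictly in $X$. Hence $m_1$ is strictly increasing in $\eta$, and $m_1(\infty)=1/N$.

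## 4. Proof of Theorem 2

Here $\mu=s+1$. Put $q=\frac{\ell_1-\ell_2}{\ell_1+\ell_2}$, so that the hypothesis reads $q\ge1/s$. The parameter in (10) is the constant $\eta=(1-q)^2/(4q)$, and $0<z=2sM_1<s$.

**Step 1: a quadratic criterion.** Integrating the derivative of $X^{1/2}(1-X)^{1/2}(\eta+X)^{-s}$ over $(0,1)$ gives
$$(s-1)M_2=(s-\tfrac12+\eta)M_1-\tfrac\eta2 .$$
It follows that
$$4s\big[(s-1)M_2-F(M_1)\big]=\Big(1-\frac zs\Big)\Psi,\qquad\Psi:=(2s-1)z-z^2-2s\eta .$$
So it suffices to show that $\Psi>0$.

**Step 2: reduction to $q=1/s$.** For $\theta=(\cos\vartheta,\sin\vartheta)$, the form $Q$ is proportional to $\eta+\sin^2\vartheta$, and
$$\frac1{\eta+X}=\frac{\eta+\sin^2\vartheta}{\eta(1+\eta)}.$$
Differentiating the mean of (10) gives
$$\frac{dM_1}{d\eta}=-\mu\operatorname{Cov}\Big(X,\frac1{\eta+X}\Big)=\mu\Big[\frac{(\eta+M_1)(1+\eta-\alpha)}{\eta(1+\eta)}-1\Big].$$
Since $2\mu\alpha=1+z$, this becomes
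$$\eta(1+\eta)\frac{dz}{d\eta}=(1+\eta)z+\frac\Psi2 .$$
At a zero of $\Psi$ we therefore have $dz/d\eta=z/\eta$, and hence $\eta\,d\Psi/d\eta=-z^2<0$. So if $\Psi>0$ at some $\eta_0$, then $\Psi>0$ on $(0,\eta_0]$. Since $\eta$ decreases with $q$, it remains to treat $q=1/s$.

**Step 3: the case $q=1/s$.** Now $\eta=(s-1)^2/(4s)$. Let
$$y=1-2\alpha=-\mathbb E\cos2\vartheta,\qquad b=\frac{s-1}{2s}\in\big[\tfrac14,\tfrac12\big).$$
Then $z=s-\mu y$, so $y>0$, and
$$\Psi=\mu s\,P(y),\qquad P(y):=b+(1-2b)y-2(1-b)y^2 .$$
The weight $Q^s$ is proportional to $|1-qe^{2i\vartheta}|^{2s}$. By Parseval's identity,
$$y=\frac{\sum_{k\ge0}d_kd_{k+1}}{\sum_{k\ge0}d_k^2},\qquad d_k=\binom sk s^{-k}.$$
Here $d_0=d_1=1$, $d_2=b$ and $d_3=b(4b-1)/3$. For $k\ge3$,
$$|d_{k+1}|=\frac{|s-k|}{s(k+1)}\,|d_k|\le\tfrac12|d_k|.$$
With $\Sigma=\sum_{k\ge3}d_k^2$, we obtain
$$y\le\frac{1+b+bd_3+\Sigma/2}{2+b^2+\Sigma}.$$

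Put $x=b-\frac14\in[0,\frac14)$ and $y_*=(17+11x)/28>\frac12$. Expanding gives
$$1344\,\big[y_*(2+b^2)-(1+b+bd_3)\big]=3+41x+184x^2-1264x^3,$$
$$1568\,P(y_*)=1+x\,(6-99x+484x^2).$$
The first expression is positive because $1264x^3\le316x^2\le184x^2+33x$. Hence $y<y_*$. The second is positive because $99^2<4\cdot6\cdot484$. Since $P$ is concave and $P(0)=b>0$, we conclude that $P(y)>0$. ∎

## 5. Proof of Theorem 3(b)

For $N=2$, Theorem 2 gives the claim with $C_2=3$. Let $N\ge3$ and $s\ge N+1$, and normalize $\ell_N=1$. All constants in this section, including those in $O(\cdot)$, depend only on $N$.

**Step 1: a bound for $M_1$.** We claim that
$$(\ell_1^2-1)M_1\le\mathbb E(Q^*-1)\le C/s. \tag{11}$$
The first inequality follows from $Q^*-1=\sum(\ell_i^2-1)\omega_i^2$.

For the second, write $\omega=(\zeta'\sin\varphi,\pm\cos\varphi)$ with $0<\varphi<\pi/2$, and condition on $\zeta'\in S^{N-2}$. Then $Q^*=1+\lambda\sin^2\varphi$ for some $\lambda\ge0$. Put $Y=\mu\lambda\sin^2\varphi$. The conditional density of $\varphi$ is proportional to $\sin^{N-2}\varphi\,(1+Y/\mu)^{-\mu}$, and
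$$e^{-Y}\le(1+Y/\mu)^{-\mu}\le\Big(1+\frac Y{N+1}\Big)^{-N-1}.$$
Let $\varphi_0=\min\{1,(\mu\lambda)^{-1/2}\}$. The integral of the unnormalized density is at least $c\varphi_0^{N-1}$. Its integral against $Y$ is at most
$$C\int_0^{\pi/2}\varphi^{N-2}(1+\mu\lambda\varphi^2)^{-N}d\varphi\le C\varphi_0^{N-1}.$$
So the conditional mean of $Y=\mu(Q^*-1)$ is at most $C$. This proves (11).

**Step 2: the law (10) for small $\delta:=\eta/s$.** Let
$$I_j=\int_0^\infty X^{j-1/2}(1+X/\eta)^{-\mu}dX .$$
This is finite for $j\le4$, since $\mu\ge11/2$. For $0\le j\le3$, the beta integral gives
$$\tau_j:=\frac{I_{j+1}}{I_j}=\eta\,\frac{j+1/2}{\mu-j-3/2}=(j+\tfrac12)\delta+O(\delta/s),$$
and $c\delta\le\tau_j\le C\delta$.

With $p=(N-3)/2\ge0$, we have $|(1-X)^p1_{\{X<1\}}-1+pX|\le CX^2$ for all $X\ge0$. Hence, for $j\le2$, the $j$-th unnormalized moment of (10) is $I_j(1-p\tau_j+O(\delta^2))$. For small $\delta$ it follows that $m_1\ge c\delta$ and
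$$\frac{m_2}{m_1^2}=\frac{\tau_1}{\tau_0}\Big(1-p(\tau_0-2\tau_1+\tau_2)+O(\delta^2)\Big)=3+\frac3{\mu-5/2}+O\Big(\frac\delta s+\delta^2\Big).$$
On the other hand,
$$\frac{F(m_1)}{(s-1)m_1^2}\le3+\frac2{s-1}-2m_1,\qquad\frac3{\mu-5/2}-\frac2{s-1}=\frac{s-N+2}{(s-1)(\mu-5/2)}\ge\frac cs .$$
Therefore
$$\frac{m_2}{m_1^2}-\frac{F(m_1)}{(s-1)m_1^2}\ge(c-C\delta)\Big(\frac1s+\delta\Big).$$
Using also the monotonicity of $m_1$, we obtain $\delta_0,x_0>0$, depending only on $N$, such that
$$(s-1)m_2>F(m_1)\quad\text{if }\eta\le\delta_0s,\qquad\qquad m_1\ge x_0\quad\text{if }\eta\ge\delta_0s. \tag{12}$$

**Step 3: averaging.** By (11), we may choose $C_N$ so large that $M_1\le x_0/12$. Both $M_1$ and all the values $m_1(\eta)$ lie in $[0,1/3]$, where $F$ is convex. Let $L$ be the tangent line of $F$ at $M_1$. We claim that
$$(s-1)m_2(\eta)>L(m_1(\eta))\qquad\text{for every }\eta .$$
For $\eta\le\delta_0s$, this follows from (12) and $F\ge L$. For $\eta\ge\delta_0s$, we use $L(0)\le F(0)=0$ and $F'(M_1)\le6sM_1$ to get
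$$L(m_1)\le6sM_1m_1\le\tfrac s2x_0m_1<(s-1)m_1^2\le(s-1)m_2 .$$
Averaging over $\zeta$ gives $(s-1)M_2>L(M_1)=F(M_1)$. Proposition 7 completes the proof. ∎

## 6. Proof of Theorem 3(a)

Again all constants depend only on $N$. Normalize $\ell_N=1$. On $S$ we have $Q=1-\sum\kappa_i\theta_i^2$ with $\kappa_i=1-a_i\ge0$. Set
$$\varepsilon=s\sum_i\kappa_i\le2Ns(\ell_1-1).$$
We will show that, for small $\varepsilon$, the operator $H$ is pointwise close to harmonic extension, uniformly in $s$.

Let $\mathcal Y_n$ be the space of homogeneous harmonic polynomials of degree $n$. We identify polynomials on $S$ with elements of $\mathcal Y=\bigoplus\mathcal Y_n$. For $u\in\mathcal Y$, define
$$A_i^-u(x)=\frac12\int_0^1t^{N/2-1}(\partial_iu)(tx)\,dt,\qquad A_i^+u=x_iu-|x|^2A_i^-u .$$
On $\mathcal Y_n$ with $n\ge1$, we have $A_i^-=\partial_i/(2n+N-2)$. Hence $A_i^\pm$ maps $\mathcal Y_n$ into $\mathcal Y_{n\pm1}$, and $A_i^++A_i^-$ is multiplication by $\theta_i$ on $S$. By orthogonality of the spaces $\mathcal Y_n$, each $A_i^\pm$ is a contraction on $L^2(S,d\theta)$.

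Fix $\phi\in\mathcal Y\setminus\{0\}$ with $\phi\ge0$ on $S$. Put $d(x)=1-|x|$ and
$$w(x)=d(x)^{-1/2}\int_S\frac{\phi(\theta)\,d\theta}{|x-\theta|^{N+1/2}},\qquad\|u\|_\phi=\sup_B\frac{|u|+|\nabla u|+|\nabla^2u|}{w}.$$
This is a finite norm on $\mathcal Y$, since $w$ is bounded below by a positive number.

**Lemma 8.** There is $K=K(N)\ge1$, independent of $\phi$ and $s$, such that for all $u\in\mathcal Y$:

1. $\|\phi\|_\phi\le K$.
2. $\|A_i^\pm u\|_\phi\le K\|u\|_\phi$.
3. $|T(|x|^{2k}u)-u|\le K^k\|u\|_\phi\,\phi$ in $B$, for every $k\ge1$.

*Proof.* (1) The derivatives of order at most $2$ of the Poisson kernel are bounded by
$$C|x-\theta|^{-N-1}\le Cd(x)^{-1/2}|x-\theta|^{-N-1/2}.$$
Integrating against $\phi$ gives the claim.

For the rest of the proof assume $\|u\|_\phi=1$. For $0\le t\le1$, $x\in B$ and $\theta\in S$, we have
$$|tx-\theta|\ge d(tx)\ge\max\{d(x),1-t\},\qquad|tx-\theta|\ge\tfrac13\big(|x-\theta|+1-t\big). \tag{13}$$

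(2) The values of $w$ on the ball of radius $d(x)/2$ about $x$ are comparable to $w(x)$. Interior estimates for harmonic functions therefore give $|\nabla^ju|\le Cw/d$ for $1\le j\le3$. For $j\le2$, (13) then yields
$$|\nabla^jA_i^-u(x)|\le C\int_0^1\frac{w(tx)}{d(tx)}\,dt\le Cd(x)^{1/2}w(x)\int_0^1\frac{dt}{(d(x)+1-t)^{3/2}}\le Cw(x).$$
The bound for $A_i^+$ follows from the product rule.

(3) By (13) and the Poisson formula,
$$\int_0^1w(tx)\,dt\le C\int_S\int_0^\infty\frac{\tau^{-1/2}\,d\tau}{(\tau+|x-\theta|)^{N+1/2}}\,\phi(\theta)\,d\theta\le C\int_S\frac{\phi(\theta)\,d\theta}{|x-\theta|^N}\le C\frac{\phi(x)}{d(x)}.$$
Also $w(0)\le C\phi(x)/d(x)$. Integrating along the segment from $0$ to $x$ gives
$$|u|+|\nabla u|\le C\phi/d .$$
Put $u_i(x)=\frac1{i!}\partial_t^i[u(tx)]\big|_{t=1}$. On the ball of radius $d(x)/2$ about $x$, apply Harnack's inequality to $\phi$ and the Cauchy estimates to the harmonic function $\nabla u$. This gives $d^i|u_i|\le C^i\phi$ for $i\ge1$. Since $\rho\le\min\{1,2d\}$, we obtain
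$$\rho^j|u_i|\le C^j\phi\qquad(j\ge1,\ 0\le i\le j). \tag{14}$$

For $u\in\mathcal Y_l$ we have
$$\Delta(|x|^{2k}u)=4k\big(k+l+\tfrac N2-1\big)|x|^{2k-2}u,\qquad u_i=\binom liu .$$
Iterate the first identity and use Vandermonde's identity. By linearity, for all $u\in\mathcal Y$,
$$T(|x|^{2k}u)=\sum_{j=0}^k\frac{j!}{(s)_j}\binom kj(-\rho)^j|x|^{2k-2j}\sum_{i=0}^j\binom{k+N/2-1}{j-i}u_i .$$
The term $j=0$ differs from $u$ by at most $k\rho|u|$. In the remaining terms, $j!/(s)_j\le1$ and each binomial coefficient is at most $2^{k+N}$. The claim follows from (14). ∎

**Lemma 9.** If $\varepsilon$ is small enough in terms of $N$, then $|H\phi-\phi|\le C\varepsilon\phi$ in $B$.

*Proof.* Consider words $\sigma$ of even length $|\sigma|$ in the $2N$ noncommuting letters $A_i^\pm$. The degree of a word is its number of plus signs minus its number of minus signs. Let $\mathcal W$ be the Banach algebra of formal series $\sum c_\sigma\sigma$ with finite norm $\sum|c_\sigma|K^{2|\sigma|}$. It acts on $L^2(S)$. Let $\pi$ be the contractive projection of $\mathcal W$ that keeps only the words of negative degree.

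Multiplication by $Q^s$ is represented by the binomial series
$$\Big(1-\sum_i\kappa_i(A_i^++A_i^-)^2\Big)^s=:1+Z .$$
Since $|\binom sj|\le s^j$ for $s\ge1$, we have
$$\|Z\|\le\sum_{j\ge1}(4K^4\varepsilon)^j\le C\varepsilon .$$
By the contraction principle, the equation $V=1-\pi(ZV)$ has a solution in $\mathcal W$ with $\|V-1\|\le C\varepsilon$. Write $V=\sum_{k\ge0}V_k$, where $V_k$ has degree $-2k$ and $V_0=1$. By construction,
$$\pi\big((1+Z)V\big)=0 .$$

Let $u\in\mathcal Y_n$. The last identity shows that $Q^s\,Vu$ is orthogonal in $L^2(S,d\theta)$ to all polynomials of degree less than $n$. Since $V_ku\in\mathcal Y_{n-2k}$, it follows that
$$\sum_{0\le k\le n/2}|x|^{2k}V_ku\in\mathcal K_n .$$

The operator $V$ is unipotent on each space $\bigoplus_{m\le n}\mathcal Y_m$. So $\phi=V\psi$ for some $\psi\in\mathcal Y$, and then $\tilde\phi=\sum_k|x|^{2k}V_k\psi$. Since $T$ fixes harmonic polynomials,
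$$H\phi-\phi=\sum_{k\ge1}\big[T(|x|^{2k}V_k\psi)-V_k\psi\big]. \tag{15}$$
A word of degree $-2k$ has length at least $2k$. Hence Lemma 8(2) gives
$$\sum_{k\ge1}K^k\|V_k\psi\|_\phi\le\|V-1\|\,\|\psi\|_\phi\le C\varepsilon\|\psi\|_\phi .$$
In particular $\|\psi\|_\phi\le\|\phi\|_\phi+C\varepsilon\|\psi\|_\phi$, so $\|\psi\|_\phi\le2K$ for small $\varepsilon$. Applying Lemma 8(3) to (15) finishes the proof. ∎

**End of the proof of Theorem 3(a).** Let $G^0$ and $g_f^0$ be the objects of Proposition 5 for $Q=|\xi|^2$. Let $f\ge0$ on $\overline B$ be a polynomial. By (2) and Lemma 9,
$$\Big|\int_S(Q^sg_f-g_f^0)\,\phi\,d\theta\Big|\le C\varepsilon\int_Sg_f^0\,\phi\,d\theta$$
for every polynomial $\phi\ge0$ on $S$. Hence $|Q^sg_f-g_f^0|\le C\varepsilon g_f^0$ on $S$.

By Bernoulli's inequality, $1-\varepsilon\le Q^s\le1$ on $S$. Formula (3) now gives
$$\Big|\int f^*Gf-\int f^*G^0f\Big|\le C\varepsilon\int f^*G^0f$$
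for all polynomials $f,f^*\ge0$ on $\overline B$. By density, this holds for all nonnegative $f,f^*\in L^2(B)$. Thus $|Gf-G^0f|\le C\varepsilon\,G^0f$ almost everywhere. It remains to choose $c_N$ so small that Lemma 9 applies and $C\varepsilon\le\frac12$. ∎

## 7. Proof of Corollary 4

The case $s\le1$ is classical. Theorem 1 covers $N\ge2$ and $s>1$. For $N=1$ and $s\in(2k-1,2k)$, property $(P_s)$ fails on a union of two intervals by [1, Theorem 1.1].

It remains to treat $N=1$ and $s\in[2k,2k+1]$. Then $\Omega$ is a finite union of intervals $I_i$ with disjoint closures. If $u,v\ge0$ are supported in different intervals, then $\mathcal E_s(u,v)\le0$. Indeed, the form vanishes for integer $s$. For noninteger $s$, it is shown in [1] that
$$\mathcal E_s(u,v)=(-1)^{\lfloor s\rfloor+1}C\iint\frac{u(x)v(y)}{|x-y|^{1+2s}}\,dx\,dy,\qquad C>0 .$$

We use Moreau's cone decomposition on each interval, as is done for eigenfunctions in [4]. Let $u=\sum u_i$, with $u_i\in\mathcal H^s_0(I_i)$, be the solution for some $f\ge0$. Let $p_i$ be the $\mathcal E_s$-projection of $u_i$ onto the cone of nonnegative functions in $\mathcal H^s_0(I_i)$, and put $n_i=p_i-u_i$. Then $\mathcal E_s(n_i,p_i)=0$, and $\mathcal E_s(n_i,v)\ge0$ for every $v$ in that cone.

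Intervals have $(P_s)$ [1, 6]. So we may take for $v$ the solution on $I_i$ with any nonnegative right-hand side, and this shows that $n_i\ge0$. With $p=\sum p_i$ and $n=\sum n_i$, we get
$$\mathcal E_s(n,n)=\mathcal E_s(p,n)-\mathcal E_s(u,n)=\sum_{i\ne j}\mathcal E_s(p_i,n_j)-\int fn\le0 .$$
Hence $n=0$ and $u=p\ge0$. ∎

## References

1. N. Abatangelo, S. Jarohs, A. Saldaña, *On the maximum principle for higher-order fractional Laplacians*, arXiv:1607.00929. Published in two parts: Proc. Amer. Math. Soc. 146 (2018), 4823–4835, and Nonlinear Anal. 175 (2018), 173–190.
2. N. Abatangelo, S. Jarohs, A. Saldaña, *Integral representation of solutions to higher-order fractional Dirichlet problems on balls*, arXiv:1707.03603.
3. N. Abatangelo, S. Jarohs, A. Saldaña, *Fractional Laplacians on ellipsoids*, Math. Eng. 3 (2021), no. 5, 1–34; arXiv:2005.09514.
4. N. Abatangelo, S. Jarohs, *Oscillatory phenomena for higher-order fractional Laplacians*, Publ. Mat. 68 (2024), 267–286.
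5. G. Baxter, *A convergence equivalence related to polynomials orthogonal on the unit circle*, Trans. Amer. Math. Soc. 99 (1961).
6. S. Dipierro, H.-Ch. Grunau, *Boggio's formula for fractional polyharmonic Dirichlet problems*, Ann. Mat. Pura Appl. 196 (2017).
7. B. Dyda, A. Kuznetsov, M. Kwaśnicki, *Fractional Laplace operator and Meijer G-function*, Constr. Approx. 45 (2017).
8. P. R. Garabedian, *A partial differential equation arising in conformal mapping*, Pacific J. Math. 1 (1951).
9. H.-Ch. Grunau, F. Robert, *Positivity and almost positivity of biharmonic Green's functions under Dirichlet boundary conditions*, Arch. Ration. Mech. Anal. 195 (2010).
10. H.-Ch. Grunau, G. Sweers, *Positivity for perturbations of polyharmonic operators with Dirichlet boundary conditions in two dimensions*, Math. Nachr. 179 (1996).
11. H. Hedenmalm, S. Jakobsson, S. Shimorin, *A biharmonic maximum principle for hyperbolic surfaces*, J. Reine Angew. Math. 550 (2002).
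12. E. W. Hobson, *The Theory of Spherical and Ellipsoidal Harmonics*, Cambridge University Press, 1931.
13. V. A. Kozlov, V. A. Kondrat'ev, V. G. Maz'ya, *On sign variation and the absence of "strong" zeros of solutions of elliptic equations*, Math. USSR-Izv. 34 (1990).
14. H. Li, *Counterexamples for polyharmonic Dirichlet problems and $m$-harmonic capacity*, arXiv:2611.39554.
15. H. S. Shapiro, M. Tegmark, *An elementary proof that the biharmonic Green function of an eccentric ellipse changes sign*, SIAM Rev. 36 (1994).
16. G. Sweers, *An elementary proof that the triharmonic Green function of an eccentric ellipse changes sign*, Arch. Math. 107 (2016), and the subsequent correction.
17. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
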